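\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbf P}
\newcommand{\En}{\mathcal E}
\DeclareMathOperator{\vol}{vol}

\title{Recurrence of planar graph limits by greedy clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gurel-Gurevich and Nachmias on the
recurrence of limits of finite planar graphs whose root degree has an
exponential tail. Its only external input is the circle packing theorem. We
partition an arbitrary packing by repeatedly removing the smallest disc that
holds a prescribed mass, and obtain from this partition a lower bound on the
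heat kernel.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{distributional limit} records what a large finite graph looks like from
a random vertex. Benjamini and Schramm \cite{BS} introduced this notion and
showed that limits of planar graphs with uniformly bounded degrees are
recurrent. The best known planar limits, the uniform infinite planar
triangulation (UIPT) of Angel and Schramm \cite{AS} and the corresponding
quadrangulation (UIPQ) of Krikun \cite{Kr}, have unbounded degrees. They are
covered by the following theorem of Gurel-Gurevich and Nachmias, of which we
give a new proof.

\begin{theorem}[{\cite[Theorem 1.1]{GN}}]\label{main}
If $(U,\rho)$ is a distributional limit of finite planar graphs and
$\deg(\rho)$ has an exponential tail, then with probability one the simple
random walk on $U$ is recurrent.
\end{theorem}

\begin{corollary}[\cite{GN}]\label{maps}
Both the UIPT and the UIPQ are recurrent with probability one.
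\end{corollary}

We deduce Theorem \ref{main} from an estimate at a single time. Let $(X_t)$ be
the simple random walk started at $\rho$, let $p_t(x,y)$ be its transition
probabilities, and let $h_t(x,y)=p_t(x,y)/\deg(y)$ be the heat kernel. The
symbol $\prob$ refers to the joint law of the rooted graph and the walk.

\begin{theorem}\label{heat}
Let $(U,\rho)$ be a distributional limit of finite planar graphs with stationary
roots. For every integer $t\geq1$, every $D\geq1$ and every
$\varepsilon\in(0,1)$,
\begin{equation}\label{eq:heat}
\prob\Big(h_t(\rho,X_t)\leq\frac{\varepsilon^2}{Dt}\Big)
\leq 96\,\varepsilon+(t+1)\,\prob\big(\deg(\rho)>D\big).
\end{equation}
\end{theorem}

An exponential tail lets us take $D$ of order $\log t$, and recurrence then
comes from the divergence of $\sum 1/(t\log t)$. Before turning to the proofs we
fix our conventions and compare the argument with earlier ones.

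\subsection{Distributional limits and the choice of root}\label{sec:root}
Graphs are locally finite and may have loops and multiple edges. A loop adds one
to the degree; to have it add two, double every loop. Let $G_n$ be finite graphs,
possibly random. Given $G_n$, the root $\rho_n$ is either \emph{uniform} or
\emph{stationary}, that is, drawn with probability proportional to its degree. A
random connected rooted graph $(U,\rho)$ is the distributional limit of
$(G_n,\rho_n)$ if, for each $r$, the rooted $r$-neighborhood of $\rho_n$
converges in law to that of $\rho$. We assume that $\deg(\rho)\geq1$, so that
the walk is defined. An exponential tail means that
$\prob(\deg(\rho)>D)\leq Ce^{-cD}$ for some $C,c>0$ and all $D\geq 1$.

It suffices to prove Theorem \ref{main} for stationary roots. Indeed, suppose
that the roots are uniform. Let $D_n\to\infty$ so slowly that
\[
\E\big[\deg(\rho_n)\,;\,\deg(\rho_n)\leq D_n\big]\longrightarrow\E\deg(\rho),
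\]
and erase from $G_n$ all edges with an endpoint of degree above $D_n$. This does
not change the limit, since the largest degree within a fixed distance of
$\rho_n$ is tight. The new root degrees converge in law to $\deg(\rho)$ and the
upper limit of their means is at most $\E\deg(\rho)<\infty$, so they are
uniformly integrable. Hence the convergence persists when all the laws are
biased by the degree of the root. Biasing makes $\rho_n$ stationary, and it
preserves both the exponential tail and the null events of $(U,\rho)$.

\subsection{Earlier proofs}
The proof in \cite{GN} bounds effective resistances in the bounded degree case,
using the Ring Lemma and a quantitative form of the lemma on supported points
\cite[Lemma 2.3]{BS}. It then replaces vertices by binary trees and compares
several networks on the resulting graph. Lee \cite{Lee} gave a proof through
return probabilities, based on discrete conformal metrics and families of
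disjoint capacitors. The simplest earlier proof we know, and the closest to
ours, is due to Benjamini \cite{Ben}. It starts from the eigenvalue bound of
Spielman and Teng \cite{ST}, which rests on a circle packing centered by a
M\"obius transformation. From this bound it builds a partition of unity with
small supports and small energy, by an induction over scales that cuts subgraphs
into overlapping pieces at random levels of their second eigenfunctions.

Our outer scheme is that of \cite{Lee} and \cite{Ben}: bound the heat kernel
below by a multiple of $1/(t\log t)$ with probability close to one, and sum over
$t$. Estimates of the type \eqref{eq:heat} appear in both papers, and the cut at
degree of order $\log t$ and the final summation are as in \cite{Ben}. What we
simplify is the main step, the proof of the estimate. We make one greedy pass
through one arbitrary packing. The packing is not normalized, the radii of its
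circles are never compared with each other, and there is no eigenvalue bound,
partition of unity or induction over scales.

The greedy procedure is known in computational geometry as \emph{quorum
clustering}. It is due to Carmi, Dolev, Har-Peled, Katz and Segal \cite{CDHKS};
see also \cite{HK}. We are not aware of an earlier application of it to random
walks. It helps for the following reason. Doubling a disc may increase the mass
it holds by an arbitrary factor, but for the greedy discs the factor is bounded
once we ignore the vertices removed earlier. We may indeed ignore them, provided
that we view each pair of vertices from the one that was removed first.

The earlier methods give results that we do not recover. These include the
$C/\log T$ bound on the probability of no return by time $T$
\cite[Theorem 1.4]{GN}, and recurrence theorems beyond the planar case
\cite{Lee,Ben}.

\subsection{Sharpness}
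For stationary roots, the proof uses the tail assumption only to find numbers
$D_t\geq1$ with
\begin{equation}\label{eq:tail}
t\,\prob\big(\deg(\rho)>D_t\big)\longrightarrow0
\qquad\text{and}\qquad
\sum_{t\geq1}\frac1{tD_t}=\infty .
\end{equation}
A sharp criterion of this kind was found by Lee \cite{Lee}. A tail
$e^{-cD^\alpha}$ with $\alpha<1$ forces $D_t$ to be at least of order
$(\log t)^{1/\alpha}$, and then the series converges. Transient limits with such
tails are constructed in \cite[Section 1.3]{GN}.

\section{Preliminaries on circle packing and random walks}

\subsection{Circle packing}
We use Koebe's circle packing theorem \cite{Ko} (see \cite{Na} for a proof) in
the following form. \emph{For every finite planar graph there are closed discs
$P_x\subset\R^2$ of positive radii, one for each vertex $x$, with disjoint
interiors, such that $P_x$ and $P_y$ are tangent whenever $x\neq y$ are
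adjacent.} Loops and multiple edges have no effect on this statement. We
identify $x$ with the center of $P_x$ and write $r_x$ for the radius. If $B$ is
a disc, then $\lambda B$ is the concentric disc with $\lambda$ times its radius.

\subsection{Random walks and energy}
Let $G=(V,E)$ be a finite graph without isolated vertices. For $A\subset V$ and
$f:V\to\R$ put
\[
\vol(A)=\sum_{x\in A}\deg(x),\qquad
\En(f)=\sum_{xy\in E}\big(f(x)-f(y)\big)^2,
\]
where edges are counted with multiplicity. The \emph{stationary walk} on $G$ is
the simple random walk started from $\pi(x)=\deg(x)/\vol(V)$. The next lemma is
the standard fact that the real line has Markov type $2$ in the sense of Ball
\cite{Ba}.

\begin{lemma}\label{markov}
The stationary walk $(Y_t)$ on $G$ satisfies, for all $f:V\to\R$ and $t\geq1$,
\[
\E\big[(f(Y_t)-f(Y_0))^2\big]\leq\frac{2t\,\En(f)}{\vol(V)} .
\]
\end{lemma}

\begin{proof}
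The transition operator $Q$ is self-adjoint on $L^2(\pi)$ with spectrum in
$[-1,1]$, and $1-\lambda^t\leq t(1-\lambda)$ on this interval. So the left side
equals
\[
2\langle f,(I-Q^t)f\rangle_\pi\leq 2t\langle f,(I-Q)f\rangle_\pi
=2t\,\En(f)/\vol(V). \qedhere
\]
\end{proof}

\section{Planar graphs of bounded degree and greedy clustering}

Throughout this section $H=(V,E)$ is a finite planar graph with degrees between
$1$ and $D$, and $(P_x)_{x\in V}$ is any circle packing of it. We show that the
two endpoints of a stationary walk are likely to fall in a small set of pairs.

\begin{theorem}\label{pairs}
For every $k>D$ there is a set $N\subset V\times V$ such that
\begin{equation}\label{eq:few}
\sum_{(x,y)\in N}\deg(x)\deg(y)\leq32k\vol(V)
\end{equation}
and such that the stationary walk $(Y_t)$ on $H$ satisfies
\begin{equation}\label{eq:likely}
\prob\big((Y_0,Y_t)\notin N\big)\leq\frac{64Dt}{k}\qquad\text{for all }t\geq1.
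\end{equation}
\end{theorem}

\subsection{Circle packing and energy}
We need one test function for each disc. Its energy is bounded by the usual area
argument; compare \cite{HS}, \cite{ST} and \cite[Lemma 3.2]{GN}.

\begin{lemma}\label{tent}
For every closed disc $B$ of positive radius there is $f:V\to[0,1]$ with $f=1$
on $V\cap B$, with $f=0$ on $V\setminus2B$, and with $\En(f)\leq32D$.
\end{lemma}

\begin{proof}
Let $r$ be the radius of $B$, and define
$f(z)=\max\{0,1-\operatorname{dist}(z,B)/r\}$ on the whole plane. Put
$s_x=\min\{r_x,r\}$ if $P_x$ meets $2B$, and $s_x=0$ otherwise. Then
$|f(z)-f(x)|\leq s_x/r$ for all $z\in P_x$. Taking $z$ to be a point of tangency
gives $|f(x)-f(y)|\leq(s_x+s_y)/r$ for adjacent $x\neq y$. Hence
\[
\En(f)\leq\frac{2D}{r^2}\sum_{x\in V}s_x^2 .
\]
If $P_x$ meets $2B$, shrink $P_x$ towards a point of $P_x\cap2B$ until its radius
is $s_x$. The resulting disc lies in $P_x\cap4B$. These discs have disjoint
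interiors, so comparing areas gives $\sum_x s_x^2\leq16r^2$.
\end{proof}

\subsection{Greedy clustering}
Fix $k>D$ and set $V_1=V$. As long as $\vol(V_i)\geq k$, let $B_i$ be a closed
disc of least radius such that $\vol(V_i\cap B_i)\geq k$, and put
\[
C_i=V_i\cap B_i,\qquad V_{i+1}=V_i\setminus B_i .
\]
The least radius is attained, since each of the finitely many nonempty subsets of
$V_i$ has a smallest enclosing disc. It is positive, since $k>D$. The procedure
stops after $m\leq\vol(V)/k$ steps, with $\vol(V_{m+1})<k$. Put
$C_{m+1}=V_{m+1}$ and $B_{m+1}=2B_{m+1}=\R^2$. The clusters
$C_1,\ldots,C_{m+1}$ partition $V$, and
\begin{equation}\label{eq:double}
\vol(V_i\cap2B_i)\leq16k\qquad\text{for }1\leq i\leq m+1.
\end{equation}
This is clear for $i=m+1$. If $i\leq m$ and $B_i$ has radius $r$, cover $2B_i$ by
$16$ squares of side $r$. Each square lies in a disc of radius $r/\sqrt2<r$, so
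by minimality its intersection with $V_i$ has volume less than $k$.

\begin{proof}[Proof of Theorem \ref{pairs}]
Let $N$ consist of the pairs in $\bigcup_{i\leq m+1}C_i\times(V_i\cap2B_i)$ and
their reversals. By \eqref{eq:double}, the sum in \eqref{eq:few} is at most
$2\sum_i\vol(C_i)\cdot16k=32k\vol(V)$.

For $i\leq m$ let $f_i$ be the function given by Lemma \ref{tent} for $B_i$.
Suppose that $(x,y)\notin N$, and let $C_i$ be the first cluster that contains
$x$ or $y$. Both vertices belong to $V_i$. One of them is in $C_i\subset B_i$, so
by the definition of $N$ the other is outside $2B_i$. Thus $i\leq m$ and
$|f_i(x)-f_i(y)|=1$. Lemma \ref{markov} now gives
\[
\prob\big((Y_0,Y_t)\notin N\big)
\leq\sum_{i=1}^m\E\big[(f_i(Y_t)-f_i(Y_0))^2\big]
\leq m\cdot\frac{64Dt}{\vol(V)}\leq\frac{64Dt}{k}. \qedhere
\]
\end{proof}

\section{Removing the degree bound}

\begin{lemma}\label{finite}
Let $G=(V,E)$ be a finite planar graph with a stationary root $\rho$. Then
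\eqref{eq:heat} holds on $G$ for all $t\geq1$, $D\geq1$ and
$\varepsilon\in(0,1)$.
\end{lemma}

\begin{proof}
Let $W=\{x:1\leq\deg(x)\leq D\}$. We may assume that $W\neq\emptyset$, as
otherwise the right side of \eqref{eq:heat} exceeds $1$. Form a planar graph $H$
on $W$ by keeping the edges inside $W$ and replacing each edge from $x\in W$ to
$V\setminus W$ by a loop at $x$. The degrees in $W$ do not change. Let $N$ be
given by Theorem \ref{pairs} for $H$ and $k=Dt/\varepsilon$. The event in
\eqref{eq:heat} is $\{h_t(X_0,X_t)\leq\varepsilon/k\}$, where the walk and the
kernel are those of $G$. It is covered by the following three events.

\begin{enumerate}
\item \emph{One of $X_0,\ldots,X_t$ is outside $W$.} By stationarity this has
probability at most $(t+1)\prob(\deg(\rho)>D)$.

\item \emph{All of $X_0,\ldots,X_t$ are in $W$, and $(X_0,X_t)\notin N$.} Every
trajectory in $W$ is at least as likely for the stationary walk on $H$ as for
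the stationary walk on $G$. By \eqref{eq:likely} this event has probability at
most $64Dt/k=64\varepsilon$.

\item \emph{$(X_0,X_t)\in N$ and $h_t(X_0,X_t)\leq\varepsilon/k$.} Since
\[
\prob(X_0=x,\,X_t=y)=\frac{\deg(x)\deg(y)\,h_t(x,y)}{\vol(V)},
\]
the bound \eqref{eq:few} shows that this has probability at most
$32\varepsilon\vol(W)/\vol(V)\leq32\varepsilon$.
\end{enumerate}
The sum of the three bounds is the right side of \eqref{eq:heat}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{heat}]
Conditioning on $G_n$ and applying Lemma \ref{finite} gives \eqref{eq:heat} for
each $(G_n,\rho_n)$. Both probabilities in \eqref{eq:heat} are expectations of
bounded functions of the $(t+1)$-neighborhood of the root, so the inequality
passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{sec:root} we may assume that the roots are stationary. The
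numbers $D_t=1+K\log t$ satisfy \eqref{eq:tail} when $K$ is a large enough
constant. Reversibility gives $h_t(\rho,y)=p_t(y,\rho)/\deg(\rho)$, and so
\begin{equation}\label{eq:return}
\E\big[h_t(\rho,X_t)\,\big|\,U,\rho\big]
=\sum_y\frac{p_t(\rho,y)\,p_t(y,\rho)}{\deg(\rho)}\leq p_{2t}(\rho,\rho).
\end{equation}

Suppose that $U$ is transient with positive probability. Then for some
$M<\infty$ the event $A=\{\sum_t p_{2t}(\rho,\rho)\leq M\}$, which depends only
on $(U,\rho)$, has positive probability. Apply Theorem \ref{heat} with
$\varepsilon=\prob(A)/98$ and $D=D_t$. By \eqref{eq:tail} there is $t_0$ such
that the right side of \eqref{eq:heat} is at most $97\varepsilon$ for all
$t\geq t_0$. For each such $t$, with probability at least $\varepsilon$ the event
$A$ occurs and $h_t(\rho,X_t)>\varepsilon^2/(tD_t)$. Together with
\eqref{eq:return} this yields
\[
M\geq\sum_{t\geq t_0}\E\big[p_{2t}(\rho,\rho)\,;A\big]
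\geq\sum_{t\geq t_0}\E\big[h_t(\rho,X_t)\,;A\big]
\geq\sum_{t\geq t_0}\frac{\varepsilon^3}{tD_t}=\infty,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maps}]
Both graphs are constructed as distributional limits of finite planar maps
\cite{AS,Kr}. As in \cite{GN}, the exponential tail required by
Theorem \ref{main} is supplied by \cite[Lemmas 4.1 and 4.2]{AS} for the UIPT and
by \cite[Proposition 9]{BC} for the UIPQ.
\end{proof}

\end{document}
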